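\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title{Normal subgroups of finite binary permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an arbitrary finite binary permutation group, and let $L$ be a normal subgroup with the same orbits as $G$. We prove that every non-abelian composition factor of $G/L$ is isomorphic to $A_5$. The quotient $G/L$ can be $\SL_2(5)$, and it can be any finite nilpotent group.

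We deduce that, up to cyclic factors and factors $A_5$, a point stabilizer in a transitive binary group splits along every normal series, and that it can fail to be subnormal only inside a non-abelian chief factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group acting on a finite set $\Omega$. Two tuples $(\alpha_1,\dots,\alpha_n)$ and $(\beta_1,\dots,\beta_n)$ of points are \emph{$2$-related} if, for all $i$ and $j$, some element of $G$ maps $(\alpha_i,\alpha_j)$ to $(\beta_i,\beta_j)$. The action is \emph{binary} if $2$-related tuples always lie in the same $G$-orbit. The binary permutation groups are exactly the automorphism groups of the finite homogeneous edge-coloured directed graphs \cite{Ch1}, and their classification is an open problem.

The primitive binary groups were classified in three steps. Cherlin dealt with the affine groups \cite{Ch2}, Wiscons reduced what remained to the almost simple groups \cite{Wis}, and Gill, Liebeck and Spiga handled those \cite{GLS}. Work on the imprimitive case has concentrated on the analogue of the third step. Gill and Guillot studied the alternating groups and the simple groups with one class of involutions \cite{GG1,GG2}. Gill, Guillot and Liebeck studied the groups of Lie type in characteristic $2$ \cite{GGL}, and del Valle and Gill classified the binary actions of the sporadic quasisimple groups \cite{dVG}.

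To pass from simple groups to arbitrary groups one also needs analogues of the first two steps. These should control how a point stabilizer acts on an abelian section, and how it permutes the simple factors of a non-abelian one. The difficulty is that being binary does not pass to quotient actions: every transitive action is a quotient of a regular action, and regular actions are binary. Our main result gives such control for all binary groups.

\begin{theorem}\label{t: main}
Let $G$ be a finite binary permutation group, and let $L$ be a normal subgroup of $G$ with the same orbits as $G$. Then every non-abelian composition factor of $G/L$ is isomorphic to $A_5$.
\end{theorem}

For instance, a binary group with a soluble transitive normal subgroup has no non-abelian composition factor other than $A_5$. For primitive groups the theorem follows from the more precise results of \cite{Ch2,Wis}, and there $G/L$ is soluble. In general the factor $A_5$ does occur, as it does in Zassenhaus' theorem on Frobenius complements. Proposition~\ref{p: sl25} shows that $p^{1+2}\rtimes\SL_2(5)$ is a binary group of degree $p^3$ for every prime $p\equiv-1\pmod{120}$. Nor is there any bound on the derived length of $G/L$ when it is soluble, by Proposition~\ref{p: nilpotent}.

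Call a finite group \emph{tame} if each of its non-abelian composition factors is isomorphic to $A_5$. For a finite group $X$, write $R(X)$ for the smallest normal subgroup with tame quotient. Our second result describes how $R(H)$ sits in a binary group with point stabilizer $H$.

\begin{theorem}\label{t: layers}
Let $G$ be a finite transitive binary permutation group with point stabilizer $H=G_\alpha$. Let $1=N_0\le N_1\le\dots\le N_t=G$ be normal subgroups of $G$, and let $K_i$ be the pointwise stabilizer of the orbit $\alpha^{N_i}$.
\begin{itemize}
\item[{\rm (i)}] We have $R(H)=\prod_{i=1}^t R(K_{i-1}\cap N_i)$, and the $i$-th factor is normalized by $HN_{i-1}$.
\item[{\rm (ii)}] The soluble radical of $G$ normalizes $R(H)$.
\item[{\rm (iii)}] Suppose that the series is a chief series. Then $R(H)$ is subnormal in $G$ if and only if, for each non-abelian factor $N_i/N_{i-1}$, the image of $R(H\cap N_i)$ is a product of some (possibly none) of the simple direct factors of $N_i/N_{i-1}$.
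\end{itemize}
\end{theorem}

A subnormal subgroup of $G$ contained in $H$ can have any composition factors, because wreath products of regular groups are binary. Part (iii) says that any other behaviour of $R(H)$ is visible in a single non-abelian chief factor. We do not determine what happens inside those factors, so our results complement the work on simple groups cited above.

The proof of Theorem~\ref{t: main} has two main ideas. The first is that a minimal counterexample does have binary quotients, and this makes it a central extension of a primitive group. The extension cannot be discarded, since it is the source of the $\SL_2(5)$ examples, so the results of \cite{Ch2,Wis} do not apply. The second idea is that reversing the order of a sequence of commuting conjugates produces $2$-related tuples (Lemma~\ref{l: reverse}), and this works in a central extension. We use the classification of the finite simple groups, but we use neither \cite{GLS} nor computer calculations.

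\subsection*{Structure of the paper}
In \S\ref{s: background} we prove some general lemmas on binary actions. In \S\ref{s: minimal} we show that a minimal counterexample to Theorem~\ref{t: main} has a regular normal $p$-subgroup of class at most $2$. We complete the proof in \S\ref{s: proof main} and deduce Theorem~\ref{t: layers} in \S\ref{s: proof layers}. The examples are in \S\ref{s: converse}.

\section{Binary actions and closed subgroups}\label{s: background}

All groups are finite and act on the right. Subgroups, quotients and extensions of tame groups are tame. Hence $R(X)$ is perfect, $R(R(X))=R(X)$, and $R$ respects inclusions and surjective homomorphisms. If $A$ and $B$ normalize each other, then $R(AB)=R(A)R(B)$.

\subsection{Closed subgroups}

We call a subgroup \emph{closed} if it is the pointwise stabilizer of a non-empty set of points. The following facts are standard.

\begin{lem}\label{l: closed}
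An action of $G$ is binary if and only if every family of pairwise intersecting right cosets of point stabilizers has a common element. In that case, if $K$ is closed and $K\le M\le G$, then the action of $M$ on the set $(M:K)$ of right cosets of $K$ is binary.
\end{lem}

\begin{proof}
The elements that map $\alpha$ to $\alpha^g$ form the coset $G_\alpha g$, which gives the first assertion. The second follows because a right coset of a conjugate of $K$ is an intersection of right cosets of point stabilizers.
\end{proof}

\begin{lem}\label{l: commutator}
Let $A_1,\dots,A_n$ be normal subgroups of a group $X$ with trivial intersection, and let $\pi$ be a homomorphism defined on $X$. A group $P$ that is contained in every $\pi(A_i)$ is nilpotent.
\end{lem}

\begin{proof}
The $n$-th term of the lower central series of $P$ lies in $\pi([A_1,\dots,A_n])=1$.
\end{proof}

\subsection{Reversal}

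In this subsection the action of $G$ on $\Omega$ is binary, $\alpha\in\Omega$ and $g\in G_\alpha$.

\begin{lem}\label{l: reverse}
Let $u\in G$, and suppose that the elements $u_i=u^{g^i}$, for $0\le i<n$, commute. For $0\le i\le n$ put
\[
\beta_i=\alpha^{u_0u_1\cdots u_{i-1}},\qquad \gamma_i=\alpha^{u_{n-1}u_{n-2}\cdots u_{n-i}}.
\]
Then some element of $G_\alpha$ maps $(\beta_0,\dots,\beta_n)$ to $(\gamma_0,\dots,\gamma_n)$.
\end{lem}

\begin{proof}
Let $i<j$. The pair $(\beta_i,\beta_j)$ lies in the orbit of $(\alpha,\alpha^{u_i\cdots u_{j-1}})$, and $g^{-i}$ maps this pair to $(\alpha,\beta_{j-i})$. In the same way $(\gamma_i,\gamma_j)$ lies in the orbit of $(\alpha,\beta_{j-i})$. So the tuples are $2$-related, and both begin with $\alpha$.
\end{proof}

\begin{lem}\label{l: product}
Suppose that $G$ acts on $Y=Y_1\times\dots\times Y_m$, preserving the product decomposition, and that there is a $G$-map $\Omega\to Y$. Let $\delta$ be the first coordinate of the image of $\alpha$. Suppose that $m\ge5$ and that $g$ carries coordinate $j$ to coordinate $j+1$ for $1\le j\le4$.

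Let $x,y\in G$ act only on the first coordinate, and suppose that both move $\delta$. Suppose that the elements $x_j=x^{g^{j-1}}$ and $y_j=y^{g^{j-1}}$, for $1\le j\le5$, all commute. Then $xy$ fixes $\delta$ if and only if $y^2$ does.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l: reverse} with $n=3$ and
\begin{equation}\label{e: u}
u_0=x_1y_2y_3,\qquad u_1=x_2y_3y_4,\qquad u_2=x_3y_4y_5,
\end{equation}
and pass to $Y$. In each of the two tuples, the third coordinate is the only one in which every pair of consecutive points differ. So an element that maps one tuple to the other preserves this coordinate. In it, $\beta_0$ and $\beta_2$ agree exactly when $y^2$ fixes $\delta$, while $\gamma_0$ and $\gamma_2$ agree exactly when $xy$ fixes $\delta$.
\end{proof}

\subsection{Regular normal subgroups}\label{ss: regular}

Suppose that $G=E\rtimes H$ is a binary group with regular normal subgroup $E$ and point stabilizer $H$. Identify $\Omega$ with $E$, and write $u\sim v$ if $u,v\in E$ are conjugate under $H$. Call a map $f$ from a subset of $E$ to $E$ an \emph{isometry} if
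\[
f(u)\sim u\quad\text{and}\quad f(u)f(v)^{-1}\sim uv^{-1}
\]
for all $u,v$ in its domain. Since $G$ is binary, every isometry is the restriction of an element of $H$, and hence of an automorphism of $E$.

For a subgroup $U\le E$, write $H^U$ for the group induced on $U$ by $N_H(U)$. The next lemma uses arguments of the kind that Cherlin applied to vector spaces in \cite{Ch2}.

\begin{lem}\label{l: abelian}
Let $U$ be an abelian $p$-subgroup of $E$, written additively.
\begin{itemize}
\item[{\rm (i)}] If $u,v,y\in U$ satisfy $y\sim u+v$, $y-u\sim v$ and $y-v\sim u$, then $y=u+v$.
\item[{\rm (ii)}] If $p$ is odd, then $H^U$ is a $p'$-group. If $p=2$, then $H^U$ has no element of order $4$.
\item[{\rm (iii)}] Let $g\in H^U$ be a $p'$-element and let $u\in U$. There is an element $\sigma_{g,u}\in H$ that fixes $C_U(g)$ pointwise and maps $u^{g^i}$ to $u^{g^{-i}}$ for all $i$.
\item[{\rm (iv)}] Suppose that $p=2$, that $B\le N_H(U)$ is isomorphic to $A_4$, and that $g\in B$ has order $3$. Then $C_U(g)=C_U(B)$.
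\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume that $u,v\ne0$. The map that fixes $u$ and $v$ and sends $u+v$ to $y$ is an isometry, so it extends to an automorphism.

(ii) Let $p$ be odd and let $h\in H^U$ have order $p$. Then $h$ fixes some non-zero $w=u^h-u$ in $[U,h]$. The sets $u+\la w\ra$ and $2u+\la w\ra$ are orbits of $\la h\ra$, so the triple $(u,u,2u+w)$ contradicts (i).

Let $p=2$ and let $h\in H^U$ have order $4$. Then $h$ fixes an involution $z=u^{h^2}-u$ in $[U,h^2]$. We have $u\sim u+z$ and $u^h\sim u^h+z$, and $h$ maps $u+u^h$ to $u+u^h+z$. So the triple $(u,u^h,u+u^h+z)$ contradicts (i).

(iii) For $w\in U$, the map that fixes $w+w^g$ and sends $w$ to $w^g$ is an isometry, and its extension negates $w^g-w$. Thus $v\sim-v$ for all $v\in[U,g]$. Since $U=C_U(g)\oplus[U,g]$, we may assume that $u\in[U,g]$. Then
\[
u^{g^i}-u^{g^j}\sim u^{g^{-j}}-u^{g^{-i}}\sim u^{g^{-i}}-u^{g^{-j}},
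\]
and $u^{g^i}-c\sim u^{g^{-i}}-c$ for $c\in C_U(g)$. So the required map is an isometry.

(iv) Suppose that $u$ is fixed by $g$ but not by $B$. Replacing $u$ by a multiple, we may assume that $B$ fixes $2u$. Then the $B$-orbit of $u$ is $\{u,u+w_1,u+w_2,u+w_3\}$, where the $w_i$ are involutions. Since $B$ is $2$-transitive on this orbit, the elements $w_i$ and $w_i+w_j$ $(i\ne j)$ are all conjugate. Applying (i) to $(w_1,w_2,w_3)$ gives $w_3=w_1+w_2$. Now the triple $(u,w_1,u+w_2)$ contradicts (i).
\end{proof}

\section{A minimal counterexample}\label{s: minimal}

It is enough to prove Theorem~\ref{t: main} for transitive groups. Indeed, let $A_1,\dots,A_n$ be the kernels of $G$ on its orbits. By the transitive case, the image of each $A_i$ in $G/L$ contains the perfect group $R(G/L)$, which is therefore trivial by Lemma~\ref{l: commutator}.

Until the end of \S\ref{s: proof main}, let $G$ be a transitive binary group of least order that has a transitive normal subgroup $L$ with $G/L$ not tame.

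\subsection{Removing the kernel}

\begin{prop}\label{p: kernel}
The action can be chosen so that a point stabilizer $H$ has the following properties.
\begin{itemize}
\item[{\rm (i)}] $M=N_G(H)$ is the only maximal subgroup of $G$ that contains $H$.
\item[{\rm (ii)}] The core $N$ of $M$ in $G$ is central, and $H\cap N=1$.
\item[{\rm (iii)}] There is a chief factor $E/N$ of $G$ such that $G=HE$ and $G/E$ is not tame.
\end{itemize}
\end{prop}

\begin{proof}
Let $H$ be minimal among the closed subgroups whose image in $G/L$ is not tame. The action of $HL$ on $(HL:H)$ is binary by Lemma~\ref{l: closed}. It is faithful, because the $L$-conjugates of a point stabilizer intersect trivially. So $G=HL$ by the minimality of $G$, and we replace $\Omega$ by $(G:H)$.

Suppose that $H\le X<G$, and let $C$ be the core of $H$ in $X$. Then $X/C$ is a binary group on $(X:H)$ in which the image of $X\cap L$ is transitive. By minimality $X/C(X\cap L)$ is tame. Since $X/(X\cap L)\cong G/L$, the image of $C$ in $G/L$ is not tame. But $C$ is closed, so $C=H$. Thus $H$ is normal in every proper subgroup that contains it. It is not normal in $G$, and (i) follows.

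Let $H_1,\dots,H_n$ be the conjugates of $H$. They intersect trivially, and each maps onto $G/L$. If $M$ were normal in $G$, they would all be normal in $M$, contrary to Lemma~\ref{l: commutator}. So $N_G(M)=M$, and distinct conjugates of $H$ lie in distinct conjugates of $M$. By (i),
\[
\la H_i,H_j\ra=G\qquad(i\ne j).
\]

Put $W_i=H_i\cap N$. Since $N$ normalizes $H_i$, we have $[N,H_i]\le W_i\trianglelefteq N$. So for $i\ne j$ the group $W_iW_j$ is normalized by $H_i$ and $H_j$. It is therefore normal in $G$, and equal to $W=\la W_1,\dots,W_n\ra$. Consequently
\begin{equation}\label{e: W}
[N,G]\le W\qquad\text{and}\qquad H_iWH_j=H_iH_j\quad(i\ne j).
\end{equation}

We claim that the action of $G$ on $(G:HW)$ is binary. Take a family of pairwise intersecting cosets $H_iWg_i$, in which we may assume that no index $i$ is repeated. By \eqref{e: W} we have $g_ig_j^{-1}\in H_iH_j$, so the cosets $H_ig_i$ also intersect pairwise. They have a common element, and the claim follows. The kernel of this action lies in $N\cap HW=W$, so it is $W$.

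Since $W_i\trianglelefteq H_i$, the image of $W_i$ in $G/L$ is normal, and so it does not depend on $i$. By Lemma~\ref{l: commutator} this image is nilpotent. Hence $G/LW$ is not tame, and the minimality of $G$ gives $W=1$. This proves (ii).

Finally, let $E/N$ be a minimal normal subgroup of $G/N$ contained in $LN/N$. Then $E\not\le M$, so $G=HE$ by (i). Also $G/E$ maps onto $G/LN$, which is not tame because $N$ is abelian.
\end{proof}

We keep this notation, and use bars for images in $G/N$. The group $\bar G$ acts faithfully and primitively on $Y=(G:M)$.

\subsection{Non-abelian socle}

\begin{lem}\label{l: socle}
The group $V=E/N$ is elementary abelian, and $H$ acts faithfully and irreducibly on it. Moreover $E$ has prime-power order and is regular on $\Omega$.
\end{lem}

\begin{proof}
Put $C=C_{\bar G}(\bar E)$. If $C\ne1$, then $C$ is transitive on $Y$, so $\bar E$ is regular on $Y$. In that case $M\cap E=N$, so $M=HN$ and $E$ is regular on $\Omega$.

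If $\bar E$ is an abelian $p$-group, it follows that $H\cong\bar M$ is faithful and irreducible on $\bar E$. The Sylow $p$-subgroup of the nilpotent group $E$ is then transitive by Proposition~\ref{p: kernel}(i), so it equals $E$.

So suppose that $\bar E=T_1\times\dots\times T_n$, with each $T_i$ isomorphic to a non-abelian simple group $T$. Let $S_i$ be the derived group of the preimage of $T_i$. The groups $S_i$ are quasisimple and commute with one another.

\smallskip
\noindent{\bf Case $C\ne1$.} Here $\bar G=\bar HC$, so elements of $H$ induce every inner automorphism of $T_1$, and hence of $S_1$. Choose $a\in S_1$ with $\bar a$ an involution. By Baer's theorem $\bar a$ inverts some $\bar y\ne1$ of odd order, where $y\in S_1$. Since $a^2$ is central, $a$ inverts $y^{-1}y^a$, and so it inverts an element $x\ne1$ of $S_1$ of odd order. All elements of $a\la x\ra$ are conjugate under $\la x\ra$. Therefore the map
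\[
x^i\mapsto x^i,\qquad ax^i\mapsto ax^{-i}
\]
is an isometry in the sense of \S\ref{ss: regular}. It does not extend to an automorphism, a contradiction.

\smallskip
\noindent{\bf Case $C=1$.} The group $\mathrm{Out}(T)$ is soluble and $G/E$ is not tame, so $D=R(H)$ acts non-trivially on $\{T_1,\dots,T_n\}$.

As in the O'Nan--Scott theorem \cite[Chapter 4]{DM}, there is a $G$-invariant partition $I_1,\dots,I_m$ of $\{1,\dots,n\}$ such that $\bar M\cap\bar E=A_1\times\dots\times A_m$, where $A_j$ is a proper subgroup of $\bar E_j=\prod_{i\in I_j}T_i$. Either every $I_j$ is a singleton, or every $A_j$ is a full diagonal subgroup of $\bar E_j$. The group $G$ preserves the decomposition of $Y$ as the product of the sets $Y_j=(\bar E_j:A_j)$.

Suppose that $g\in H$ has a cycle $(I_1,I_2,\dots)$ of length at least $5$. Take $i\in I_1$. Since $T_i$ is generated by elements of odd order, there is $x\in S_i$ such that $\bar x$ has odd order and $\bar x\notin A_1$. This contradicts Lemma~\ref{l: product} with $y=x^{-1}$. Hence $H$ induces a $\{2,3\}$-group on the parts. This group is soluble, so $D$ fixes every part.

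It follows that the $A_j$ are diagonal, and we may assume that $D$ acts non-trivially on $I_1$. The induced group is not tame, so $\ell=|I_1|\ge6$ and some $g\in D$ has a cycle $(1,2,3,4,5,\dots)$ of length at least $5$ on $I_1=\{1,\dots,\ell\}$.

We can arrange that $g$ centralizes $A_1$, at the cost of having only $g\in H$. Indeed $\bar H\cap A_1\trianglelefteq A_1$, because $H\trianglelefteq M$. If this intersection is trivial, then $[\bar D,A_1]=1$. Otherwise $A_1\le\bar H$. The perfect group $D$ induces inner automorphisms on $A_1$, so in this case we multiply $g$ by a suitable element of $H$ with image in $A_1$.

Identify $\bar E_1$ with $T^\ell$ so that $A_1$ consists of the constant tuples. Then $g$ acts on $T^\ell$ by permuting the entries. To two points $A_1v$ and $A_1w$ of $Y_1$, attach the partition of $I_1$ into the sets on which $vw^{-1}$ is constant. This is well defined, and it is equivariant for the stabilizer of $I_1$ in $G$.

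Take $x\in S_1$ with $\bar x^2\ne1$, put $y=x^{-1}$, and apply Lemma~\ref{l: reverse} to the elements \eqref{e: u}. The points involved differ only in the coordinate $Y_1$, so the resulting element $h$ stabilizes $I_1$. The partition attached to $(\beta_i,\beta_{i+1})$ has parts $\{i+1\}$, $\{i+2,i+3\}$ and a third part of size $\ell-3\ge3$. The same partition is attached to $(\gamma_{2-i},\gamma_{3-i})$. The first pair of points shows that $h$ maps $\{2,3\}$ to $\{4,5\}$, while the middle pair shows that $h$ fixes $2$. This is a contradiction.
\end{proof}

\subsection{Abelian socle}\label{ss: abelian}

We now have $G=E\rtimes H$, where $E$ is a $p$-group and $H$ is not tame. Also $O_p(H)=1$. We first replace the commutator map $V\times V\to E'$ by a bilinear form.

If $E$ is abelian, let $\F$ be the field $\mathrm{End}_H(V)$ and let $\la\,,\ra$ be the zero form. Otherwise, compose the commutator map with a homomorphism $E'\to\F_p$ to obtain a non-zero alternating form $b$, which is non-degenerate by irreducibility. Let $\F$ be the subfield of $\mathrm{End}_H(V)$ consisting of the elements that are self-adjoint for $b$, and define $\la\,,\ra$ by
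\[
\mathrm{Tr}_{\F/\F_p}\bigl(c\la u,v\ra\bigr)=b(cu,v)\qquad(c\in\F).
\]
This is a non-degenerate, $H$-invariant, $\F$-bilinear form. It is alternating; for $p=2$ this is because every $c\in\F$ is a square. Every $H$-invariant alternating $\F_p$-form on $V$ is $b(cu,v)$ for some $c\in\F$. Hence, in both cases, if $\la u,v\ra=0$ then preimages of $u$ and $v$ commute.

An $\F_p$-subspace $W$ of $V$ is \emph{isotropic} if the form vanishes on it. Its preimage $\hat W$ in $E$ is then abelian. If also $W=[W,B]$ for a $p'$-group $B\le H$, then $[\hat W,B]$ maps isomorphically onto $W$; we call it the \emph{lift} of $W$. Unless we say otherwise, dimensions and eigenvalues refer to $V$ as a space over $\F$.

\begin{lem}\label{l: eigen}
Let $\lambda$ be an eigenvalue of a $p'$-element $g\in H$. Then $\lambda^{-1}$ is a Galois conjugate of $\lambda$ over $\F$. In particular the order of $\lambda$ divides $p^j+1$ for some $j$.
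\end{lem}

\begin{proof}
Suppose not, and let $f$ be the minimal polynomial of $\lambda$ over $\F$. Then $\ker f(g)$ is isotropic. Take $v\ne0$ in this kernel. By Lemma~\ref{l: abelian}(iii), an $\F$-linear map sends $v^{g^i}$ to $v^{g^{-i}}$ for all $i$. So $v\in\ker f(g^{-1})$, and therefore $f(\lambda^{-1})=0$, a contradiction.
\end{proof}

\begin{lem}\label{l: decomposition}
Suppose that $H$ permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_m$ into non-zero, pairwise orthogonal $\F$-subspaces. If some $p'$-element $a\ne1$ of $H$ acts trivially on $V_2,\dots,V_m$, then $m=1$.
\end{lem}

\begin{proof}
We first show that $H$ induces a $\{2,3\}$-group on the summands. Otherwise, since $H$ is transitive on them, there are a prime $r\ge5$ and an $r$-element $g\in H$ with a cycle $(V_1,\dots,V_r)$.

We apply Lemma~\ref{l: product} to the map $E\to V$, with $x,y$ in the preimage of $V_1$. If $p$ is odd, we get a contradiction by taking $\bar x\ne0$ and $y=x^{-1}$. If $p=2$ and $|V_1|>4$, we get one by taking $\bar x$ and $\bar y$ to be distinct, non-zero and orthogonal. So $|V_1|=4$. Then $a$ has order $3$, and $g^r$ centralizes $V_1$.

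If $r=5$, then $a'=aa^g\cdots a^{g^4}$ commutes with $g$, and $a'g$ has an eigenvalue of order $15$. This contradicts Lemma~\ref{l: eigen}.

If $r\ge7$, take $0\ne v\in V_1$ and put $u=v+v^g+v^{g^3}$. The vectors $v^{g^i}$ span an isotropic subspace, so by Lemma~\ref{l: abelian}(iii) some element of $H$ maps $(u,u^{g^{-1}},u^{g^{-3}})$ to $(u,u^g,u^{g^3})$. The first three vectors all have non-zero projection to $V_1$, but there is no such summand for the last three. This is a contradiction.

Thus $R(H)$ stabilizes every summand, and it acts non-trivially on $V_1$. Let $U$ be the preimage of $V_1$, so that $H^U$ is not tame. Consider an isometry between subsets of $U$. If its domain lies in $N$, it is the identity. Otherwise, any element of $H$ that extends it stabilizes $V_1$. Hence $U\rtimes H^U$ is a binary group on $U$, and the minimality of $G$ gives $m=1$.
\end{proof}

The isometry in the next proof is a variant of the construction that underlies the component groups of \cite{GG1,GGL}. We also use P.~Hall's theorem \cite[(23.9)]{Asch}. It says that an $r$-group whose characteristic abelian subgroups are cyclic is a central product $P_1\circ P_2$. Here $P_1$ is trivial or extraspecial (of exponent $r$ if $r$ is odd), and $P_2$ is cyclic, dihedral, semidihedral or generalized quaternion.

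\begin{lem}\label{l: fitting}
Every abelian normal subgroup of $H$ is cyclic. For each odd prime $r$, the group $H/C_H(O_r(H))$ is soluble.
\end{lem}

\begin{proof}
Let $B\le H$ be an elementary abelian $r$-group, with $r\ne p$ and $C_V(B)=0$. Then $V$ is the orthogonal direct sum of the spaces $C_V(C)$, as $C$ runs over the subgroups of index $r$ in $B$. Fix such a subgroup $C$ and an element $g\in B\setminus C$. Consider the map that acts as $g$ on $C_E(C)$ and trivially on $C_E(C')$ for each $C'\ne C$. It is an isometry, because any element of $Cg\cap C'$ induces it on $C_E(C)\cup C_E(C')$. So $H$ contains an element $h_C$ that acts as $g$ on $C_V(C)$ and trivially on the other summands.

If $B$ is normal and non-cyclic, then at least two summands are non-zero, contrary to Lemma~\ref{l: decomposition}. This proves the first assertion.

Now let $r$ be odd and suppose that $O_r(H)$ is not cyclic. By Hall's theorem it is the product of its cyclic centre and a characteristic extraspecial subgroup $P$, of order $r^{1+2n}$ and exponent $r$. Let $B\le P$ be elementary abelian of order $r^{n+1}$. Since $C_V(Z(P))=0$, the non-zero summands correspond to the $r^n$ complements $C$ to $Z(P)$ in $B$, and $P/B$ permutes them regularly.

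For $x\in P\setminus B$, the element $[h_C,x]$ of $P$ stabilizes every summand, so it lies in $B$. It acts non-trivially on exactly two summands. But a non-identity element of $B$ acts non-trivially on $r^n$ or $r^n-r^{n-1}$ of them. So $r^n=3$, and $\mathrm{Aut}(P)$ is soluble.
\end{proof}

\section{Proof of Theorem \ref{t: main}}\label{s: proof main}

We keep the notation of \S\ref{ss: abelian}, and obtain a contradiction for each $p$.

\subsection{Odd characteristic}

Let $p$ be odd. We note one consequence of Lemma~\ref{l: abelian}(iii): if $U\le E$ is elementary abelian, then no element of $H^U$ has an eigenvalue in $\F_p\setminus\{\pm1\}$ on $U$.

\begin{lem}\label{l: Q8}
No subgroup $Q_8$ of $H$ acts faithfully on an isotropic subspace.
\end{lem}

\begin{proof}
Otherwise there is a lift $U\cong\F_p^2$ on which $Q_8=\la a,c\ra$ acts faithfully. None of $a$, $c$ and $ac^{-1}$ has an eigenvector in $U$. So for $u\ne0$ the vectors $u,u^a,u^c$ span three different lines. The elements $\sigma_{a,u}$ and $\sigma_{c,u}$ fix $u$, and they negate $u^a$ and $u^c$ respectively. Their product induces a transvection on $U$, contrary to Lemma~\ref{l: abelian}(ii).
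\end{proof}

\begin{lem}\label{l: monomial}
The group $H$ has no subgroup $A\rtimes\la g\ra$ in which $g$ has odd prime order and $A=[A,g]$ is a non-trivial elementary abelian $2$-group.
\end{lem}

\begin{proof}
Suppose that there is one, and let $g$ have order $s$. Let $e_0\in V$ be a non-zero vector on which $A$ acts by a non-trivial character, and put $e_i=e_0^{g^i}$ for $0\le i<s$. These vectors afford distinct characters of $A$, so they form a basis of an isotropic $\F_p$-subspace. Identify this subspace with its lift $U$ with respect to $A$, and put $\Gamma=H^U$. Then $\Gamma$ is a $p'$-group, so $s\ne p$.

Give $U$ the symmetric form for which the $e_i$ are orthonormal, and write $r_v$ for the reflection in a non-singular vector $v$. If two such vectors $v,v'$ span a degenerate plane, then $r_vr_{v'}$ induces a transvection on that plane, and so $r_vr_{v'}\notin\Gamma$.

Let $e=\sum e_i$, and let $u$ generate the cyclic module $[U,g]=e^\perp$. Then $u'=u^g-u^{g^{-1}}$ also generates it, and $\sigma_{g,u'}=-\sigma_{g,u}$ on $e^\perp$. Multiplying these two elements gives $-r_e\in\Gamma$.

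The element $g$ acts without fixed points on the image of $A$ in $\Gamma$. So this image has more than $s$ elements, and it does not contain $-1$. Hence the $A$-orbit of $e$ contains a vector $f\ne\pm e$ that is not orthogonal to $e$. We have $\rho=r_er_f\in\Gamma$, so the plane $\Pi$ spanned by $e$ and $f$ is non-degenerate.

The element $\rho$ is trivial on $\Pi^\perp$, and it induces a rotation other than $\pm1$ on $\Pi$. Its eigenvalues on $\Pi$ do not lie in $\F_p$, so $\Pi$ has no singular vectors. For $0\ne u\in\Pi$, the element $\sigma_{\rho,u}$ induces the reflection in $u^\rho-u^{\rho^{-1}}$. Hence $r_v\in\Gamma$ for every non-zero $v\in\Pi$. The same holds for $\Pi'=\Pi^g$. The only vectors of $\Pi$ with all coordinates $\pm1$ are $\pm e$ and $\pm f$. So $f^g\notin\Pi$, and $\Pi+\Pi'$ has dimension $3$.

If $\Pi+\Pi'$ is degenerate, let $z\ne0$ lie in its radical. Otherwise let $z$ be a singular vector in it that is not orthogonal to $e$. Write $z=v'-v$ with $v\in\Pi$ and $v'\in\Pi'$. After adding a multiple of $e$ to both vectors, we may assume that $v$ is orthogonal to $z$. Since $z\notin\Pi\cup\Pi'$, the vectors $v,v'$ span a plane, and this plane is degenerate. But $r_vr_{v'}\in\Gamma$, a contradiction.
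\end{proof}

\begin{lem}\label{l: dim4}
The form $\la\,,\ra$ is non-zero, and $\dim V\le4$.
\end{lem}

\begin{proof}
We first show that $H$ has a subgroup $Q\cong Q_8$ whose involution acts as $-1$.

Suppose that $H$ has a component $J$. By \cite{BW}, the group $J/Z(J)$ has a subgroup $T$ that is a minimal simple group. By Thompson's classification \cite{Tho}, $T$ is $\PSL_2(q)$ with $q\ne9$, a Suzuki group, or $\PSL_3(3)$. In each case the Schur multiplier of $T$ is a $2$-group. Also $T$ has an elementary abelian $2$-subgroup on which an element of odd prime order acts non-trivially and irreducibly.

In the derived group of the preimage of $T$, let $P$ be the preimage of this $2$-subgroup, and let $g$ be a preimage of this element with the same order. Put $A=[P,g]$. If $A$ is abelian, then it is elementary abelian, contrary to Lemma~\ref{l: monomial}. Since $Z(J)$ is cyclic by Lemma~\ref{l: fitting}, it follows that $A$ is extraspecial. It has an automorphism of odd prime order, so it contains $Q_8$. Its central involution lies in the cyclic group $Z(F^*(H))$, so it is central in $H$ and acts as $-1$.

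Suppose that $H$ has no components. By Lemma~\ref{l: fitting}, $H/C_H(O_2(H))$ is then insoluble, so $O_2(H)$ is neither cyclic nor dihedral. By Hall's theorem it has a subgroup $Q_8$ containing its central involution, and this involution acts as $-1$.

Now $V=V_0\otimes V_1$ as an $\F Q$-module, where $V_0$ is the faithful $2$-dimensional module and $Q$ is trivial on $V_1$. The form on $V$ is the product of the invariant alternating form on $V_0$ and a symmetric form on $V_1$. By Lemma~\ref{l: Q8} the symmetric form has no singular vectors. So it is non-zero, and $\dim V_1\le2$.
\end{proof}

\begin{lem}
The case $p$ odd does not occur.
\end{lem}

\begin{proof}
By Lemma~\ref{l: dim4} we have $H\le\Sp_4(\F)$. Among the $2$-groups in Hall's theorem with a faithful representation of degree at most $4$, those whose automorphism group is not tame are the central products of $2^{1+4}$ with a cyclic group of order at least $4$. These contain scalars of order $4$, so they do not lie in $\Sp_4(\F)$. Thus $H$ induces a tame group on $F(H)$. Since $H$ has at most two components, some component $J$ is not tame.

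By the subgroup structure of $\Sp_4(\F)$ \cite[Tables 8.1, 8.2, 8.12, 8.13]{BHR}, one of the following holds:
\begin{itemize}
\item $J\cong\Sp_4(p^f)$, or $J/Z(J)\cong\PSL_2(p^f)$ with $p^f\ge7$;
\item $J\cong2.A_7$ and $p=7$;
\item $J\cong2.A_6$, $p\ge5$, and $J$ is absolutely irreducible of degree $4$.
\end{itemize}

A $p$-element $h\in H$ stabilizes a maximal isotropic $\F$-subspace $W$. By Lemma~\ref{l: abelian}(ii) it is trivial on $W$, and hence on $V/W\cong W^*$. So $(h-1)^2=0$. This excludes $\Sp_4(p^f)$. For $\PSL_2(p^f)$ it shows that the non-trivial composition factors over the algebraic closure are twists of the natural module. Then some element of $J$ has an eigenvalue of order $p^f-1$, contrary to Lemma~\ref{l: eigen}. The same lemma shows that $H$ has no element of order $3$ when $p=7$, which excludes $2.A_7$.

So $J\cong2.A_6$. Then $H/\{\pm1\}\le\mathrm{Aut}(A_6)$, so the elements of $H$ have order at most $20$. Since $J$ has elements of orders $3$ and $8$, Lemma~\ref{l: eigen} gives $p\equiv-1\pmod{24}$.

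Take $g\in J$ with $g^2=-1$. The quadratic form $\la v,v^g\ra$ in four variables has a non-trivial zero $v$, and then $v$ and $v^g$ span an isotropic $\F_p$-plane. Identify its lift $U$ with $\F_p[g]\cong\F_{p^2}$. For $u\ne0$, the element $\sigma_{g,u}$ acts on $U$ as $w\mapsto u^{1-p}w^p$. A suitable product of two such maps has order $p+1\ge24$, a contradiction.
\end{proof}

\subsection{Characteristic two}

Let $p=2$. Lemma~\ref{l: eigen} has the following consequences.
\begin{itemize}
\item[(E1)] $|H|$ is coprime to $2^f-1$ for every odd $f$. In particular $7\nmid|H|$.
\item[(E2)] No element of $H$ has an eigenvalue of order $15$. So if $x,y\in H$ commute and have orders $3$ and $5$ respectively, then $x$ centralizes $[V,y]$.
\item[(E3)] If $3$ divides $|H|$, then $\F$ has odd degree over $\F_2$.
\end{itemize}

\begin{lem}\label{l: order4}
The group $H$ has no element of order $8$. If $h\in H$ has order $4$, then $\dim[V,h^2]\le2$.
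\end{lem}

\begin{proof}
By Lemma~\ref{l: abelian}(ii) we may assume that the form is non-zero. A $2$-element $h$ stabilizes a maximal isotropic $\F$-subspace $W$. Then $h^2$ is trivial on $W$ and on $V/W$, so $h^4=1$.

Let $h$ have order $4$, and put $\nu=h-1$ and $Q(v)=\la v,v^h\ra$. Suppose that $v\in\ker\nu^3\setminus\ker\nu^2$. The adjoint of $\nu$ is $h^{-1}\nu$, so
\[
\la v,v^{h^2}\ra=\la v,v\nu^2\ra=\la v\nu+v\nu^2,v\nu\ra=0.
\]
If $Q(v)=0$, then $v,v^h,v^{h^2}$ span an isotropic subspace on which $h$ acts with order $4$, contrary to Lemma~\ref{l: abelian}(ii). So the quadratic form $Q$ has no zero in $\ker\nu^3\setminus\ker\nu^2$. Hence $h$ has at most two Jordan blocks of size at least $3$.

The polar form of $Q$ is $\la v,wh^{-1}\nu^2\ra$, which vanishes on $V\nu$. So $Q$ has a non-trivial zero in every $2$-dimensional subspace of $V\nu$, and $h$ has at most one block of size $4$. In a symplectic group, unipotent Jordan blocks of odd size occur with even multiplicity \cite{LS}. So the blocks of size at least $3$ are $J_4$ or $J_3\oplus J_3$, and $\nu^2$ has rank $2$.
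\end{proof}

Let $\tilde V$ be the extension of $V$ to the algebraic closure of $\F$. Given $B\cong A_4$, an element $g\in B$ of order $3$ and a $B$-module $X$, put
\[
\delta(X)=\dim C_X(g)-\dim C_X(B).
\]

\begin{lem}\label{l: A4}
Let $B\le J\le H$ with $B\cong A_4$. The sum of $\delta(X)$ over the $J$-composition factors $X$ of $\tilde V$ is at most $1$, and it is $0$ if the form is zero.
\end{lem}

\begin{proof}
Taking fixed points is exact for $\la g\ra$ and left exact for $B$, so the sum is at most $\delta(V)$. Let $a\in B$ be an involution. The map $v\mapsto\la v,v^a\ra$ is additive and semilinear, so its kernel on $C_V(g)$ has codimension at most $1$. If $v$ lies in this kernel, then its $B$-orbit spans an isotropic subspace. Applying Lemma~\ref{l: abelian}(iv) to a preimage of $v$ fixed by $g$, we get $v\in C_V(B)$.
\end{proof}

\begin{lem}\label{l: list}
The group $H$ has a subgroup isomorphic to $A_6$, $\PSU_3(4)$, $\SL_2(16)$, or $\PSL_2(q)$ with $q\ge11$ odd.
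\end{lem}

\begin{proof}
Since $O_2(H)=1$, the components of $H$ have centres of odd order. Suppose that all of them are isomorphic to $A_5$, and let $J_1,\dots,J_m$ be an $H$-orbit of components. By (E2), $J_i$ centralizes $[V,J_j]$ for $i\ne j$. So $V$ is the orthogonal direct sum of the spaces $[V,J_i]$, and $m=1$ by Lemma~\ref{l: decomposition}. Together with Lemma~\ref{l: fitting}, this shows that $H$ induces a tame group on $F^*(H)$. Then $H$ is tame, a contradiction.

So $H$ has a component $J$ such that $T=J/Z(J)$ is not $A_5$. The group $T$ satisfies (E1) and has no element of order $8$. We go through the finite simple groups.

If $T$ is alternating, then $T\cong A_6$. The sporadic groups of order prime to $7$ are $M_{11}$, $M_{12}$ and $J_3$. These have elements of order $8$, and so does the Tits group \cite{Atlas}, which excludes type ${}^2\!F_4$. Types ${}^2\!B_2$ and ${}^2\!G_2$ are excluded by (E1). Since $7$ divides $q(q^6-1)$, the order formulae leave only $\PSp_4(q)$, and $\PSL_n(q)$ and $\PSU_n(q)$ with $n\le5$.

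For $n\ge3$ and $q$ odd, the linear and unitary groups have elements of order $8$, since $8$ divides $q^2-1$. For $q$ even, $\PSL_n(q)$ contains $\SL_3(2)$ when $n\ge3$, and $\PSU_5(q)$ has elements of order $8$. The groups $\PSp_4(q)$ and $\PSU_4(2^f)$ contain $A_6$. If $T$ is $\SL_2(2^f)$ or $\PSU_3(2^f)$, then $f$ is a power of $2$ by (E1), so $T$ is $\PSU_3(4)$ or contains $\SL_2(16)$.

Thus $T$ contains one of the listed groups. The only proper perfect central extension of one of them with centre of odd order is $3.A_6$. If $H$ contained such a subgroup $J_0$, then $Z(J_0)$ would centralize $[V,J_0]$ by (E2), which is impossible. So the listed subgroup of $T$ lifts to $H$.
\end{proof}

\begin{lem}
The case $p=2$ does not occur.
\end{lem}

\begin{proof}
Let $J$ be a subgroup given by Lemma~\ref{l: list}.

\smallskip
\noindent{\bf Case $J=\PSU_3(4)$.} Let $P\cong5^2$ be the diagonal subgroup for an orthonormal basis. Its six subgroups of order $5$ can be written as $\la x_i\ra$ and $\la y_i\ra$ for $1\le i\le3$, where $x_i$ centralizes a subgroup $\SU_2(4)$ that contains $y_i$. By (E2), $y_i$ centralizes $[V,x_i]$. So every character of $P$ occurring in $\tilde V$ is trivial on $x_i$ or on $y_i$, for each $i$. Such a character is trivial, a contradiction.

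\smallskip
\noindent{\bf Case $J=\SL_2(16)$.} Let $W_0,\dots,W_3$ be the Frobenius twists of the natural module. A non-trivial composition factor of $\tilde V$ has the form $\bigotimes_{i\in I}W_i$. An element of order $15$ has eigenvalues $\xi^{\sum_{i\in I}\pm2^i}$ on it, where $\xi$ has order $15$. By (E2), $I$ is $\{0,2\}$ or $\{1,3\}$. These two modules are Galois conjugate over $\F$ by (E3), so both occur.

Take $B\cong A_4$ in $\SL_2(4)$. Each of the two modules restricts to $B$ as $\mathrm{End}(W)$, where $W$ is indecomposable of dimension $2$ and $g$ has distinct eigenvalues on $W$. So each has $\delta=2-1=1$, contrary to Lemma~\ref{l: A4}.

\smallskip
\noindent{\bf Case $J=\PSL_2(q)$, $q=r^f\ge11$, $r$ an odd prime.} By \cite{Bur}, each non-trivial irreducible $2$-modular Brauer character $\chi$ of $J$ is the restriction of an ordinary irreducible character of $\SL_2(q)$ of degree $(q-1)/2$, $q-1$ or $q+1$.

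Suppose that $q\equiv\pm1\pmod8$. Then $q\ge17$, and every involution of $J$ is a square. The group $J$ is generated by three involutions \cite{MSW}. So Lemma~\ref{l: order4} gives $\dim[V,J]\le6<(q-1)/2$, a contradiction.

So $q\equiv\pm3\pmod8$, and $f$ is odd. Take $B\cong A_4$ in $J$ and $g\in B$ of order $3$. By Dickson's classification, the proper subgroups of $J$ that contain $B$ are of type $A_4$, $A_5$ or $\PSL_2(r^e)$. None of them contains $C_J(g)$, which has order at least $(q-1)/2$. So $\la B,C_J(g)\ra=J$, and hence the $C_J(g)$-conjugates of $B$ generate $J$. A chain of subgroups from $B$ to $J$ has length at most $f+1$, so $f+2$ of these conjugates suffice. Every non-trivial irreducible module $X$ therefore satisfies
\[
(f+2)\,\delta(X)\ \ge\ \dim C_X(g)\ =\ \tfrac13\bigl(\chi(1)+2\,\mathrm{Re}\,\chi(g)\bigr),
\]
where $\chi$ is its Brauer character. We have $\mathrm{Re}\,\chi(g)\ge-2$ and $\chi(1)\ge5$, so $\delta(X)>0$.

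By Lemma~\ref{l: A4}, the form is non-zero and $\tilde V$ has exactly one non-trivial composition factor $X$. This factor is self-dual, and $\dim C_X(g)\le f+2$. Hence $\chi(1)\le3f+10$. If $q\equiv5\pmod8$, then $q\ge37$ by (E1), and this inequality fails. If $q\equiv3\pmod8$, then the characters of degree $(q-1)/2$ are not real, so $q-1\le3f+10$ and $q=11$. But then $(\chi(1),\chi(g))$ is $(10,1)$ or $(12,0)$ \cite{JLPW}. So $\dim C_X(g)=4>f+2$, a contradiction.

\smallskip
\noindent{\bf Case $J=A_6$.} The non-trivial irreducible $\F_2J$-modules have dimensions $4$, $4$ and $16$ \cite{JLPW}. The last is projective, so by Lemma~\ref{l: order4} it does not occur in $V$. Let $W$ be an $\F_2J$-submodule of $V$, minimal subject to $[W,J]\ne0$, and put $W_0=C_W(J)$. Then $W=[W,J]$, and $W/W_0$ is a natural module for $J\cong\Sp_4(2)'$.

Let $U$ and $U_0$ be the preimages of $W$ and $W_0$ in $E$. The perfect group $J$ centralizes $U_0$. Since $U=[U,J]N$, it follows that $U_0$ is central in $U$. The commutator map of $U$ is therefore given by the symplectic form on $W/W_0$, with values in a group $\la z\ra$ of order at most $2$. By Lemma~\ref{l: abelian}(ii), $z\ne1$.

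An involution $t\in J$ acts on $W/W_0$ as a product of two commuting transvections. So there is $u\in U$ with $[u,u^t]=z$. Put $w=u^{-1}u^t$, which lies outside $U_0$. Since $t$ fixes $u^2$, we have $w^2=z$, and so $w^t=w^{-1}=wz$. Now $J$ is transitive on the non-zero vectors of $W/W_0$, so $v\sim vz$ for every $v\in U\setminus U_0$. Choose commuting elements $v_1,v_2\in U$ that are independent modulo $U_0$. The triple $(v_1,v_2,v_1v_2z)$ contradicts Lemma~\ref{l: abelian}(i).
\end{proof}

This completes the proof of Theorem~\ref{t: main}.

\section{Proof of Theorem \ref{t: layers}}\label{s: proof layers}

Each $K_i$ is closed and is normalized by $HN_i$. Also $K_0=H$ and $K_t=1$. By Lemma~\ref{l: closed}, the action of $K_{i-1}N_i$ on the cosets of $K_{i-1}$ is binary. Its kernel is $K_i$, and $N_i$ is transitive. So Theorem~\ref{t: main} gives
\[
R(K_{i-1})\le K_{i-1}\cap K_iN_i=K_i(K_{i-1}\cap N_i).
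\]
Applying $R$, we get $R(K_{i-1})=R(K_i)\,R(K_{i-1}\cap N_i)$, and (i) follows.

Let $N$ be any normal subgroup of $G$, and let $K$ be the pointwise stabilizer of $\alpha^N$. Part (i), applied to the series $1\le N\le G$, gives
\begin{equation}\label{e: split}
R(H)=R(H\cap N)\,R(K),\qquad\text{where $N$ normalizes $R(K)$}.
\end{equation}
If $N$ is soluble, then the first factor is trivial. This proves (ii).

For (iii), suppose first that $R(H)$ is subnormal in $G$. Then so is its normal subgroup $R(H\cap N_i)$. The image of this subgroup in a non-abelian factor $N_i/N_{i-1}$ is subnormal, and so it is a product of simple direct factors.

Conversely, suppose that the stated condition holds. Then $N_i$ normalizes $R(H\cap N_i)N_{i-1}$ for every $i$, because the image of $R(H\cap N_i)$ in an abelian factor is trivial. By \eqref{e: split} with $N=N_i$, we get $R(H)N_{i-1}\trianglelefteq R(H)N_i$. Hence $R(H)$ is subnormal in $G$. \qed

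\section{A partial converse to Theorem \ref{t: main}}\label{s: converse}

We finish with two families of quotients $G/L$. The first shows that $A_5$ cannot be removed from Theorem~\ref{t: main}. It also shows that $R(H)$ cannot be replaced by the soluble residual of $H$ in Theorem~\ref{t: layers}.

\begin{prop}\label{p: sl25}
Let $p\equiv-1\pmod{120}$ be a prime, and let $H\cong\SL_2(5)$ be a subgroup of $\SL_2(p)$. Let $\la\,,\ra$ be a symplectic form on $\F_p^2$, and let $E=\F_p^2\times\F_p$ with multiplication
\[
(u,s)(v,t)=(u+v,\ s+t+\la u,v\ra).
\]
Let $H$ act on the first coordinate of $E$. Then the action of $E\rtimes H$ on $E$ is binary.
\end{prop}

\begin{proof}
Let $1\ne a\in H$. Its eigenvalues are $\mu^{\pm2}$, where $\mu^{120}=1$ and $\mu^2\ne1$. Since $\mu^p=\mu^{-1}$, the element $(\mu-\mu^{-1})^2$ is a non-square in $\F_p$. So is $-1$. Hence
\begin{equation}\label{e: square}
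\det(a-1)=-(\mu-\mu^{-1})^2\quad\text{is a non-zero square in }\F_p.
\end{equation}

Take two $2$-related tuples. We may assume that both begin with the identity of $E$. If all entries of the first tuple are central, then the tuples are equal. Otherwise, after applying an element of $H$, we may assume that they share an entry $x=(u,s)$ with $u\ne0$. We show that they are then equal.

Let $y=(v,t)$ and $y'=(va,t)$, with $a\in H$, be corresponding entries. Suppose that $w=va-v$ is non-zero. Since $y'x^{-1}$ is $H$-conjugate to $yx^{-1}$, we have
\[
va-u=(v-u)c\quad\text{for some }c\in H,\qquad\text{and}\qquad\la w,u\ra=0.
\]
Thus $w=v(a-1)=(v-u)(c-1)$. In particular $a,c\ne1$, and $u=w\theta$, where
\[
\theta=(a-1)^{-1}-(c-1)^{-1}=(a-1)^{-1}(c-a)(c-1)^{-1}.
\]
Since $\la w,u\ra=0$ and $u\ne0$, the vector $w$ is an eigenvector of $\theta$ with eigenvalue $\lambda\in\F_p^\times$. Both $(a-1)^{-1}$ and $(c-1)^{-1}$ have trace $-1$. So $\theta$ has trace $0$, and $\det\theta=-\lambda^2$ is a non-square. But $\det(c-a)=\det(ca^{-1}-1)$, so $\det\theta$ is a square by \eqref{e: square}. This contradiction shows that $y'=y$.
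\end{proof}

\begin{prop}\label{p: nilpotent}
For every finite nilpotent group $F$ there is a finite transitive binary group $G$ with a transitive normal subgroup $L$ such that $G/L\cong F$.
\end{prop}

\begin{proof}
Let $F$ have class less than $n$. Take the free product of $n$ copies $F_1,\dots,F_n$ of $F$, and let $P$ be its largest nilpotent quotient of class less than $n$. This group is finite. Let $G=P\rtimes C_n$, where $C_n$ permutes the copies cyclically.

Let $\rho_i$ be the endomorphism of $P$ that kills $F_i$ and fixes the other copies, and put $K_i=\ker\rho_i$. The $\rho_i$ are commuting idempotents, and the $K_i$ are the point stabilizers of $G$ on $(G:K_1)$. Let $L$ be the kernel of the homomorphism $G\to F$ that is the identity on each $F_i$ and trivial on $C_n$. Since $K_1$ maps onto $F$, the group $L$ is transitive.

The action is faithful. Indeed, each lower central factor of $P$ is generated by commutators that involve fewer than $n$ of the copies, so it is annihilated by $\prod_i(1-\rho_i)$. This operator fixes the image of any element of $\bigcap K_i$ that lies in the corresponding term of the series. Hence $\bigcap K_i=1$.

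Finally, we show by induction on $m$ that pairwise intersecting cosets $K_{i_1}g_1,\dots,K_{i_m}g_m$ have a common element. By induction and translation we may assume that $g_j=1$ for $j<m$. Then $g_m\in K_{i_m}K_{i_j}$, so $\rho_{i_j}\rho_{i_m}(g_m)=1$ for $j<m$. Thus $\rho_{i_m}(g_m)$ lies in all of the cosets, and the action is binary by Lemma~\ref{l: closed}.
\end{proof}

\end{document}
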